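# $Wb\bar b+n$ jets at NLO for all lower multiplicities with a process-independent MiNLO form factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct explicit MiNLO weights that make a single next-to-leading order (NLO) calculation of $Wb\bar b+n$ jets NLO accurate for $Wb\bar b+j$ jets, for every $j=0,\dots,n$. Bottom-quark masses and colour correlations are treated exactly. The weights contain only $C_F$, $C_A$, the one-loop beta function and the two-loop cusp coefficient. They require no soft anomalous dimension, no $B_2$ coefficient, no fit and no calculation of lower multiplicity. They therefore apply to any final state of colourless and massive coloured particles. For $Wb\bar bj$ the prescription reduces to one bounded factor on the NLO correction, and we determine its relative $\mathcal O(\alpha_s^2)$ remainder. The derivation uses soft and collinear factorization, whose power corrections we assume to be uniform in nested limits. The results concern formal accuracy, and no numerical study is presented.

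## 1 Introduction

The associated production of a $W$ boson and a bottom-quark pair is a background to Higgs-boson and top-quark measurements. Its radiative corrections are large, and much of the cross section comes with additional jets. One would therefore like to describe several jet multiplicities at NLO within one event sample. Fixed-order results are available at NLO with up to three light jets [1], and at NNLO for the inclusive process, with approximations in the two-loop amplitude [2].

Luisoni, Oleari and Tramontano [3] combined their NLO $Wb\bar bj$ generator with the MiNLO procedure [4], obtaining a cross section that stays finite when the jet is unresolved. They could not establish NLO accuracy for inclusive $Wb\bar b$ production. The known way to reach it, MiNLO′ [5], needs the two-loop single-logarithmic coefficient $B_2$ of the Sudakov exponent, and had been formulated only for colour singlets.

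Two lines of work have since extended MiNLO′. The first supplies the missing resummation ingredients. It has led to MiNNLO$_{\rm PS}$ [6] and to its versions for heavy-quark pairs, alone [7] or with a colour singlet [8,9], and for some processes with light jets [10]. These are NNLO accurate for the Born process, NLO accurate with one more jet, and LO accurate with two. The second line, due to Frederix and Hamilton [11], fits a correction to the Sudakov exponent to an independent calculation of lower multiplicity. It has given NLO accuracy for Higgs production with up to two jets, together with inclusive NNLO accuracy.

To our knowledge, no explicit MiNLO form factor has been given that restores NLO accuracy at all lower multiplicities. We give one here, based on two observations.

1. The spurious terms of MiNLO come from integrating the form factor against a polynomial in the logarithm of the jet scale. If the form factor has vanishing moments, the coefficients of this polynomial need not be known.

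2. Such a form factor would also remove the NLO correction of the lower multiplicity, which must be kept. That correction can be recovered from events in which the jet is soft and collinear to a beam, because their rate equals the lower-multiplicity cross section times a universal factor.

Kernels with vanishing moments are a standard tool of approximation theory, and the integration by parts that we use goes back to ref. [5]. What is new is their combination with a weight that depends on the jet rapidity, and the resulting recursion in the multiplicity.

In sec. 2 we fix the notation and state the infrared input. The weights are defined in sec. 3, and their accuracy is derived in sec. 4. We compare with other methods in sec. 5 and conclude in sec. 6. The infrared properties are derived in appendix A.

## 2 Born, real and virtual contributions

We work in the decoupling scheme with $n_f=4$, at a fixed hard scale $\mu_R=\mu_F=Q$, and set

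$$
a=\frac{\alpha_s(Q)}{2\pi},\qquad b_0=\frac{11C_A-2n_f}{6},\qquad K=\Big(\frac{67}{18}-\frac{\pi^2}{6}\Big)C_A-\frac59 n_f .
$$

Orders refer to $a\to0$ at fixed $n$, masses, collider energy and parton densities at the scale $Q$. The couplings of the $Wb\bar b$ Born process are factored out.

For a bounded infrared-safe observable $O$, the fixed-order series is $\sum_j a^j\sigma_j[O]$. If $O$ requires $m$ light jets, then $\sigma_m[O]$ is the Born term of $Wb\bar b+m$ jets, and $\sigma_{m+1}[O]$ is the sum of its real, virtual and collinear-counterterm contributions.

### 2.1 Clustering

We cluster the light partons with the exclusive $k_T$ algorithm [12], with $R=1$. As in ref. [3], the $b$ quarks are not clustered. Step $m$ takes $m$ pseudo-partons into $m-1$. Let $d_m$ be the largest of the squared clustering scales at steps $m,m+1,\dots$, and define

$$
L_m=\ln\Big(1+\frac{Q^2}{d_m}\Big),\qquad L_0=0,\qquad t_m=L_m-L_{m-1}\ge0 .
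$$

Events with fewer than $m$ light partons have $L_m=\infty$. If step $m$ merges a pseudo-parton with a beam, we call its rapidity $y_m$, and the sign of $y_m$ selects the beam.

An incoming or outgoing leg counts as a quark if it contains an odd number of fermions, and as a gluon otherwise. In the $i$-jet configuration, $C_i$ is the sum of the Casimirs of all massless legs, and $\kappa_i$ is the Casimir of the incoming leg on the positive-rapidity side. We call $C_i$, $\kappa_i$ and the type of each step the *labels*. The *history* $H_m$ consists of the $t_i$, $y_i$ and labels with $i\le m$. It is infrared safe in the NLO calculation with $m$ jets.

### 2.2 Infrared limits

We use the known tree-level and one-loop factorization formulae [13–15], with the following assumption on their remainders.

**Assumption.** Suppose that two groups of partons are separated by an amount $T$ in $L$ or in rapidity. Then replacing matrix elements, phase space and observable by their leading soft and collinear limits gives an error $\mathcal O(e^{-\delta T})$, with $\delta>0$, times a fixed power of the largest logarithm in the event.

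For $n=1$ this is the usual statement that non-singular terms are power suppressed, on which refs. [5,6] also rely. For $n\ge2$ it includes uniformity with respect to the other clustering scales. We do not prove the assumption.

It has three consequences, derived in appendix A. Below, $\|f\|$ is the maximum of $f$ and of its derivatives up to a fixed order, and $p$ is a fixed power. The moments of $f$ in $t_i$ are the integrals $\int_0^\infty t_i^\nu f\,dt_i$, with all other arguments fixed.

**(A) One large ratio of scales.** Let $j=m$ or $m+1$, and $i\le m$. Let $f$ depend on $t_1,\dots,t_m$, on $y_1,\dots,y_{i-1}$ and on the labels, with support in $t_i\ge T$, $L_m\le\Lambda$. If its moments in $t_i$ vanish through degree $2j-1$, then

$$
|\sigma_j[fO]|\le {\rm const}\;\|f\|\,(1+\Lambda)^p\,e^{-\delta T}. \tag{2.1}
$$

**(B) Vanishing moments in all variables.** Let $f$ be a compactly supported function of $t_1,\dots,t_m$ and the labels, whose moments in every $t_i$ vanish through degree $2j-1$. Suppose that its norm on $[0,T]^m$ is at most $M(1+T)^2$ for all $T$. Then $\sigma_j[fO]=\mathcal O(M)$, however large the support is.

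**(C) A soft jet collinear to a beam.** Let $g(t_m,y_m)$, which may also depend on $H_{m-1}$, be supported on beam mergings with $t_m\ge T$, $L_m\le\Lambda$ and

$$
\frac{t_m}{10}\le y_m-\frac{L_{m-1}}2\le\frac{2t_m}{5}. \tag{2.2}
$$

Define $\bar g(t)=2\kappa_{m-1}\int g(t,y)\,dy$ and $\gamma(L)=K+b_0L$. Up to errors of the form (2.1),

$$
\begin{aligned}
\sigma_m[gO]&=\int dt\;\sigma_{m-1}[\bar g(t)\,O],\\
\sigma_{m+1}[gO]&=\int dt\,\Big\{\sigma_m[\bar g(t)\,\theta(t_m-t)\,O]+\sigma_{m-1}[\bar g(t)\,\gamma(L_{m-1}+t)\,O]\Big\}.
\end{aligned} \tag{2.3}
$$

The same holds for the other beam. The first term in braces is the complete NLO correction for $m-1$ jets with a veto on further radiation, including its virtual part.

## 3 MiNLO

### 3.1 The plain form factor

We introduce

$$
r(L)=\frac1{1-a\gamma(L)},\qquad s(L)=\int_0^L C(L')\,dL',\qquad S(L)=a\int_0^L s\,r\,dL',
$$

where $C(L)=C_{i-1}$ for $L_{i-1}<L<L_i$. Thus $ar$ is the running coupling in the CMW scheme [16], and $e^{-S}$ is the soft-collinear part of the CKKW Sudakov factor [17]. Note that $s_m\equiv s(L_m)=\sum_{i\le m}C_{i-1}t_i$ is linear in each $t_i$. We set

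$$
u_m=e^{-S(L_m)}\prod_{i=1}^m r(L_i),\qquad \bar u_m=r(L_m)\,u_m,\qquad u^{(1)}_m=\sum_{i=1}^m\gamma(L_i)-\int_0^{L_m}s\,dL , \tag{3.1}
$$

so that $u_m=1+au_m^{(1)}+\dots$

At the Landau pole, $e^{-S}$ vanishes as a power of $1/r$ with exponent of order $1/a$. We set $u_m=\bar u_m=0$ beyond the pole. Since also $S\ge aC_FL^2$, these functions and any fixed number of their derivatives are bounded by ${\rm const}\times e^{-caL_m^2}$ for some $c>0$. With $\partial_m=\partial/\partial t_m$, they satisfy

$$
u_m\big|_{t_m=0}=\bar u_{m-1},\qquad \partial_mu_m=a\,(b_0-s_m)\,\bar u_m,\qquad a\int_0^\infty s_mu_m\,dt_m=u_{m-1}. \tag{3.2}
$$

We write the weighted NLO cross section for $Wb\bar b+m$ jets as

$$
\langle O\rangle_m=\mathcal B_m[w_m]+\mathcal N_m[v_m], \tag{3.3}
$$

$$
\mathcal B_m[w]=a^m\sigma_m[wO],\qquad \mathcal N_m[v]=a^{m+1}\Big(\sigma_{m+1}[vO]-\sigma_m[u_m^{(1)}vO]\Big).
$$

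Each weight is evaluated on the momenta of the event or counter-event that it multiplies. The choice $w_m=u_m$, $v_m=\bar u_m$ is MiNLO in its simplest form.

We shall also need $\mathcal N_{m-1}$ with a veto. For a function $f$ of $H_{m-1}$, let

$$
\mathcal N_{m-1}[f;t]=a^m\Big(\sigma_m[f\,\theta(t_m-t)\,O]-\sigma_{m-1}\big[(u^{(1)}_{m-1}-\hat S(t))fO\big]\Big),\qquad \hat S(t)=\int_0^t s_m\,dt_m .
$$

Take a compactly supported $g(t_m)$, which may also depend on $H_{m-1}$. Inserting $g(t_m)=g(0)+\int_0^\infty g'(t)\,\theta(t_m-t)\,dt$ into $\mathcal B_m$, and using $\int g'=-g(0)$ and $\int\hat Sg'=-\int s_mg$, we obtain the exact identity

$$
\mathcal B_m[g]=\mathcal B_{m-1}\Big[a\!\int\! s_mg\,dt_m\Big]+\mathcal N_{m-1}[g(0)]+\int_0^\infty dt\;\mathcal N_{m-1}[g'(t);t]. \tag{3.4}
$$

Since $u_m^{(1)}=u_{m-1}^{(1)}+\gamma(L_m)-\hat S(t_m)$, property (C) becomes

$$
\mathcal N_m[g]=a\int dt\;\mathcal N_{m-1}[\bar g(t);t] \tag{3.5}
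$$

for $g$ supported in the region (2.2), up to an exponentially small error. The last term of eq. (3.4) can therefore be cancelled within the $m$-jet calculation itself.

### 3.2 Weights for $Wb\bar bj$

For $n=1$ no labels are needed, and we take $s=2C_FL$ for all events, with $L=L_1$. Let $L'=L-b_0/(2C_F)$, and

$$
\omega=\begin{cases}-1 & \text{if } L'/8<|y_1|<3L'/8,\\ +1&\text{otherwise.}\end{cases}
$$

Our weights are

$$
\boxed{\;w_1=r\,e^{-S},\qquad v_1=r^2e^{-S}\Big[1+\omega\,e^{-S}\big(c_1S+c_2S^2\big)\Big].\;} \tag{3.6}
$$

The numbers $c_1,c_2$ solve the two linear equations

$$
\int_0^\infty F\,dL=\int_0^\infty L\,F\,dL=0,\qquad F=\bar u_1+G,\qquad G=r^2e^{-2S}\big(c_1S+c_2S^2\big). \tag{3.7}
$$

For $a\to0$ at fixed $aL^2$ we have $r\to1$ and $S\to aC_FL^2$. The equations then become $4c_1+3c_2=-16\sqrt2$ and $c_1+c_2=-4$. Hence the solution is unique for small $a$, and

$$
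c_1=12-16\sqrt2+\mathcal O(\sqrt a),\qquad c_2=16\sqrt2-16+\mathcal O(\sqrt a).
$$

The exact solution of eq. (3.7) must be used in the weights. Relative to plain MiNLO, the Born weight is unchanged and the NLO correction is multiplied by a bounded factor.

### 3.3 Weights for $Wb\bar b+n$ jets

For general $n$ we impose the moment conditions in a form that can be iterated. Let $N=2n+1$, $\tau=a^{-1/2}$ and $\tau_0=a^{-1/4}$, with $a$ small enough that $2\tau_0<\tau$. The Sudakov peak lies at $L\sim\tau$. We fix the following smooth functions:

- $\psi\ge0$, not identically zero, supported in $[1,2]$;
- $\varphi_0,\dots,\varphi_N$, supported in $[1,2]$, with $\int x^\nu\varphi_l\,dx=\delta_{\nu l}$ for $\nu\le N$ (for example, $\psi$ times suitable polynomials);
- $\chi$, equal to 1 for $x\le1$ and to 0 for $x\ge2$;
- $h$, supported in $[1/8,3/8]$, with unit integral.

The operator

$$
(\Pi f)(t)=\sum_{l=0}^N\varphi_l(t/\tau)\int_0^\infty\frac{dt'}{\tau}\Big(\frac{t'}\tau\Big)^l f(t') \tag{3.8}
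$$

returns a function supported in $[\tau,2\tau]$ with the same moments as $f$ through degree $N$. Let $\Pi_i$ act on $t_i$, and let

$$
\mathcal F_m=\prod_{i=1}^m(1-\Pi_i),\qquad \mathcal F_0=1 .
$$

Then $\mathcal F_mf$ has vanishing moments in each variable, and equals $f$ when all $t_i<\tau$. We also define the rapidity window

$$
\mathcal T_m=\frac1{2\kappa_{m-1}t_m}\;h\Big(\frac{y_m-L_{m-1}/2}{t_m}\Big),
$$

set to zero if step $m$ is not a beam merging. It satisfies $2\kappa_{m-1}\int\mathcal T_m\,dy_m=1$.

Starting from $w_0=1$ and $v_0=r(0)$, the weights are

$$
\boxed{\begin{aligned}
w_m&=u_m+\chi(t_m/\tau_0)\,X_m+\lambda_m\,\psi(t_m/\tau),\\
v_m&=\mathcal F_m\bar u_m-\frac1a\,\mathcal T_m\,\Pi_m\partial_mw_m,
\end{aligned}} \tag{3.9}
$$

where

$$
X_m=v_{m-1}-u_m+\mathcal F_{m-1}(u_m-\bar u_{m-1}),\qquad
\lambda_m=\frac{w_{m-1}-u_{m-1}-a\int s_m\,\chi(t_m/\tau_0)\,X_m\,dt_m}{a\int s_m\,\psi(t_m/\tau)\,dt_m}.
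$$

This recursion involves no matrix element and no parton density. Only its last members, $w_n$ and $v_n$, are applied to events.

## 4 Results

### 4.1 $Wb\bar b$ from $Wb\bar bj$

Let $\Sigma_j(L)=\sigma_j[O\,\theta(L_1-L)]$ be the coefficients of the jet-vetoed cross section. At large $L$ they approach polynomials, whose constant terms we call $\Sigma_j^{c}$. Write

$$
e^{S}\sum_ja^j\Sigma_j=\sigma_0[O]+a\hat\Sigma+a^2\tilde\Sigma+\dots
$$

In this subsection we also use the exponentiation of the leading logarithms of the jet veto [18], to which massive legs add only single logarithms [19]. At second order this means that $\hat\Sigma$ and $\tilde\Sigma$ approach polynomials of degree at most one and two, respectively.

**Result 1.** *With the weights (3.6),*

$$
\langle O\rangle_1=\sigma_0[O]+a\,\sigma_1[O]+a^2\Big(\sigma_2[O]-\Sigma_2^c+K\Sigma_1^c\Big)+\mathcal O(a^3). \tag{4.1}
$$

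*In particular, both $Wb\bar b$ and $Wb\bar bj$ observables are NLO accurate.*

*Proof.* Equations (3.2) and (3.4) give

$$
\mathcal B_1[u_1]=\sigma_0[O]+a\,r(0)\,\sigma_1[O]-a^2\int\bar u_1\,(s-b_0)\,\hat\Sigma\,dL .
$$

For a function of $L$ alone, $\mathcal N_1[f]=a^2\int f\rho\,dL$, with $\rho=-\Sigma_2'+(\gamma-\hat S)\Sigma_1'$ and $\hat S=C_FL^2$.

Now $v_1=F-2G\,\theta(\omega=-1)$. The two windows in which $\omega=-1$ have total length $L'/2$, and for large $L$ they lie in the regions (2.2) of the two beams. At leading power both incoming legs of the $Wb\bar b$ process are quarks. Since $2\cdot2C_F\cdot L'/2=s-b_0$, eq. (3.5) gives

$$
\mathcal N_1[v_1]=a^2\int F\rho\,dL-a^2\int G\,(s-b_0)\,\hat\Sigma\,dL+\mathcal O(a^3).
$$

The error is $\mathcal O(a^3)$ because the correction to eq. (3.5) decays exponentially in $L$ and is multiplied by $G=\mathcal O(aL^2)$. Adding the two contributions,

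$$
\langle O\rangle_1=\sigma_0[O]+a\,r(0)\,\sigma_1[O]+a^2\int F\,E\,dL+\mathcal O(a^3),\qquad E=\rho-(s-b_0)\hat\Sigma . \tag{4.2}
$$

From the definitions,

$$
\hat\Sigma=\Sigma_1+\hat S\sigma_0,\qquad \tilde\Sigma=\Sigma_2+\hat S\Sigma_1+\Big(\tfrac12\hat S^2+\int_0^Ls\gamma\Big)\sigma_0 .
$$

Differentiating these expressions shows that $E=-(\tilde\Sigma-\gamma\hat\Sigma)'$. Thus $E=E_0+E_1L+\delta E$, where $\delta E$ decays exponentially.

The process-dependent coefficients $E_0$ and $E_1$ drop out of eq. (4.2) by eq. (3.7). In the remaining integral we use $F=1+\mathcal O(a(1+L^2))$ and

$$
\int_0^\infty\delta E\,dL=\big(\sigma_2[O]-K\sigma_1[O]\big)-\big(\Sigma_2^c-K\Sigma_1^c\big).
$$

With $r(0)=1+aK+\mathcal O(a^2)$, this gives eq. (4.1). If $O$ requires a jet, then $\sigma_0[O]=\Sigma_j^c=0$, and eq. (4.1) is the NLO one-jet result. ∎

Without the factor in eq. (3.6), $F$ would be replaced by $\bar u_1$ in eq. (4.2). The coefficients $E_1$ and $E_0$ would then give errors of order $a$ and $a^{3/2}$. They contain the square of the one-loop soft anomalous dimension and $B_2$, respectively, which are the terms that MiNLO′ has to compute.

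### 4.2 All lower multiplicities from $Wb\bar b+n$ jets

We call $O$ a $j$-jet observable if it vanishes at least as a power of $d_j$ when $d_j\to0$. For $j=0$ there is no condition.

**Result 2.** *With the weights (3.9), for $1\le m\le n$,*

$$
\langle O\rangle_m=\langle O\rangle_{m-1}+\mathcal O(a^{m+1}). \tag{4.3}
$$

*Consequently, for every $j$-jet observable with $0\le j\le n$,*

$$
\langle O\rangle_n=a^j\sigma_j[O]+a^{j+1}\sigma_{j+1}[O]+\mathcal O(a^{j+2}). \tag{4.4}
$$

*Proof.* We first bound the weights, and then split $\langle O\rangle_m$ into a part that reproduces $\langle O\rangle_{m-1}$ and a remainder.

*Step 1: bounds.* The weights, and any fixed number of their derivatives, are bounded uniformly in $a$. This follows by induction from three facts:

- $\Pi_i$ preserves Gaussian bounds in $t_i/\tau$;
- the denominator of $\lambda_m$ is at least ${\rm const}\times a\tau^2$, a positive constant;
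- $\Pi_m\partial_mw_m=\mathcal O(1/\tau)$, as one sees by integrating the moments by parts, and $\mathcal T_m=\mathcal O(1/\tau)$ on its support. These two factors compensate the $1/a$ in $v_m$.

All supports have $L_m=\mathcal O(1/a)$. Hence any error of the form (2.1) with $T\ge\tau_0$ is smaller than every power of $a$. We call such errors negligible.

Suppose that all $t_i<\tau$. By induction $X_m=\lambda_m=0$, and all terms containing a $\Pi_i$ vanish. Therefore

$$
w_m=u_m,\qquad v_m=\bar u_m\qquad\text{if } t_1,\dots,t_m<\tau . \tag{4.5}
$$

*Step 2: splitting the Born weight.* Equations (3.2) and (3.9) imply

$$
w_m\big|_{t_m=0}=v_{m-1},\qquad a\int s_mw_m\,dt_m=w_{m-1},\qquad \partial_mw_m=\mathcal F_{m-1}\partial_mu_m\quad\text{for } t_m<\tau_0 . \tag{4.6}
$$

Write $w_m=W+Z$, with

$$
Z=\int_0^{t_m}(1-\Pi_m)\,\partial_mw_m .
$$

The integrand has vanishing moments through degree $N$. Thus $Z$ has compact support, vanishes at $t_m=0$, and has vanishing moments in $t_m$ through degree $N-1$. Since $s_m$ is linear in $t_m$, it follows that

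$$
W(0)=v_{m-1},\qquad a\int s_mW\,dt_m=w_{m-1},\qquad W'=\Pi_m\partial_mw_m .
$$

*Step 3: the lower multiplicity.* By eq. (3.4),

$$
\mathcal B_m[W]=\langle O\rangle_{m-1}+\int dt\;\mathcal N_{m-1}[W'(t);t].
$$

The function $\mathcal T_mW'$ is supported in the region (2.2), with $t_m\ge\tau$. By eq. (3.5), the last integral equals $\mathcal N_m[\mathcal T_mW']/a$ up to a negligible error. It is cancelled by the second term of $v_m$, and we are left with

$$
\langle O\rangle_m-\langle O\rangle_{m-1}=\mathcal N_m[\mathcal F_m\bar u_m]+\mathcal B_m[Z]+\text{negligible terms}. \tag{4.7}
$$

*Step 4: the first remainder.* The function $\mathcal F_m\bar u_m$ has bounded norm, and vanishing moments through degree $N\ge2m+1$ in every variable. Since $u_m^{(1)}$ is quadratic, $u_m^{(1)}\mathcal F_m\bar u_m$ has vanishing moments through degree $2m-1$. Property (B), with $M=\mathcal O(1)$, applies to both terms of $\mathcal N_m$. Hence $\mathcal N_m[\mathcal F_m\bar u_m]=\mathcal O(a^{m+1})$.

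*Step 5: the second remainder.* Let

$$
Z_0=\int_0^{t_m}\mathcal F_m\partial_mu_m .
$$

By the last of eqs. (4.6), $Z-Z_0$ vanishes for $t_m<\tau_0$. It has vanishing moments in $t_m$ through degree $N-1$, and depends on rapidities only through $y_1,\dots,y_{m-1}$. Property (A) with $i=m$ shows that $\mathcal B_m[Z-Z_0]$ is negligible.

The function $Z_0$ does not depend on rapidities, and has vanishing moments in all variables through degree $N-1$. By eq. (3.2), the norm of $\partial_mu_m$ on $[0,T]^m$ is $\mathcal O(a(1+T))$. The terms of $\mathcal F_m\partial_mu_m$ that contain some $\Pi_i$ are $\mathcal O(\sqrt a)$. They contribute only if $T\ge\tau$, in which case $\sqrt a\le aT$. The norm of $Z_0$ on $[0,T]^m$ is therefore $\mathcal O(a(1+T)^2)$. Property (B), with $M=\mathcal O(a)$, gives $\mathcal B_m[Z_0]=\mathcal O(a^{m+1})$. This proves eq. (4.3).

*Step 6: conclusion.* Summing eq. (4.3) from $m=j+1$ to $n$ gives $\langle O\rangle_n=\langle O\rangle_j+\mathcal O(a^{j+2})$. Moreover,

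$$
w_j-a\,u_j^{(1)}v_j=1+\mathcal O\big(a^2(1+L_j)^4\big),\qquad v_j=1+\mathcal O\big(a(1+L_j)^2\big).
$$

For $L_j<\tau$ this follows from eq. (4.5) by Taylor expansion. For $L_j\ge\tau$ it follows from the boundedness of the weights. A $j$-jet observable makes every power of $L_j$ integrable, so eq. (3.3) gives eq. (4.4). ∎

The proof uses no property of $Wb\bar b$ other than a finite Born cross section with no light partons in the final state. Result 2 therefore holds with the same weights for $t\bar t$, $t\bar tW$, $t\bar tb\bar b$, $t\bar tt\bar t$ or a colour singlet, with the appropriate $n_f$.

The Born weight also keeps its Sudakov form. From its definition, $|\lambda_m|\le{\rm const}\,(|w_{m-1}-u_{m-1}|+\tau_0/\tau)$. By induction, $w_n=u_n+\mathcal O(a^{1/4})$ whenever $t_2,\dots,t_n>2\tau_0$. In the double-logarithmic limit, where all $t_i/\tau$ are fixed and positive, $w_n$ thus tends to the CKKW weight.

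### 4.3 NNLO reweighting and the parton shower

The inclusive error in eq. (4.4) is $\mathcal O(a^2)$, with no term of order $a^{3/2}$. The reweighting of refs. [5,20] can therefore be applied. In each bin of the $Wb\bar b$ Born variables, one multiplies the events by the ratio of the NNLO cross section to the one computed from eq. (3.3). This ratio is $1+\mathcal O(a^2)$, so eq. (4.4) is unaffected for every $j$. For $n=3$, the highest multiplicity of ref. [1], the result is NNLO accurate for the $Wb\bar b$ distributions and NLO accurate with one, two and three jets.

In a POWHEG generator [21] the weights enter the $\bar B$ function, and the matching preserves NLO accuracy for $n$ jets as usual. Unitary radiation below the scale $d_n$ changes an observable with $j<n$ by $a$ times a positive power of $d_n/Q^2$, up to logarithms. The weights are bounded, so this integrates to $\mathcal O(a^{n+1})$, within the error of eq. (4.4).

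## 5 Comparison with other merging methods

MiNNLO$_{\rm PS}$ for a heavy-quark pair and a colour singlet [8,9] is LO accurate with two jets. Result 2 gives NLO accuracy up to the highest multiplicity for which an NLO calculation exists, and uses none of the colour-space resummation ingredients. On the other hand, MiNNLO$_{\rm PS}$ reaches NNLO without reweighting, and its form factor resums subleading logarithms that ours does not.

The method of ref. [11] is the closest in aim. It needs a calculation for each lower multiplicity, and a numerical solution of a unitarity condition over the corresponding Born phase space. Both must be redone for each process. In eq. (3.9), they are replaced by universal functions of the clustering history.

Other schemes [22] combine separate NLO samples by means of a merging scale, as does a recent MiNLO study of $t\bar tW$ with up to two jets [23]. Here there is only one sample. The parameters $\tau$ and $\tau_0$ do not separate different calculations, and by eq. (4.5) they play no role when all jets are hard.

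Our results have three limitations.

- The error estimates hold at fixed $m_b/Q$. We do not resum the mass logarithms, which ref. [8] found to be numerically important in the relative $\mathcal O(\alpha_s^2)$ terms of MiNLO′ for $Zb\bar b$.
- For $n\ge2$, the weight $w_n$ can be negative in the Sudakov region.
- The hierarchy $1\ll\tau_0\ll\tau$ is poorly realized at the physical coupling. Equation (3.9) establishes formal accuracy, and its kernels may need to be optimized before practical use.

## 6 Conclusions

We have given process-independent MiNLO weights for the production of massive coloured particles with any number of jets. Under the factorization assumption of sec. 2.2, a single NLO calculation of $Wb\bar b+n$ jets becomes NLO accurate at every lower multiplicity, and can be reweighted to NNLO without losing that accuracy. For the $Wb\bar bj$ calculation of ref. [3], the weights are those of eq. (3.6). Their difference from the NNLO result at relative order $\alpha_s^2$ is fixed by the constant terms of the jet-vetoed cross section, eq. (4.1). The numerical performance of the weights remains to be studied.

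## A The infrared limits

### A.1 Polynomial dependence on a ratio of scales

When $t_i$ is large, the partons clustered at steps $i,i+1,\dots$ are soft, or collinear to a leg of the $(i-1)$-jet configuration. At leading power they affect neither $O$ nor the harder kinematic variables. We expand by regions [24], using dimensional regularization and an analytic rapidity regulator $\eta$.

A shift of $t_i$ at fixed values of the other $t$'s rescales $d_i,\dots,d_m$ by a common factor. In each region, the factorized kernels, the phase space and the limiting clustering distances are homogeneous under the corresponding rescaling of soft momenta and collinear transverse momenta. The labels are invariant. Each region therefore depends on $t_i$ only through a factor $e^{(\alpha\epsilon+\beta\eta)t_i}$, with constants $\alpha$ and $\beta$.

The sum over regions and counterterms is finite when the regulators are removed, so it becomes a polynomial in $t_i$. There are at most two logarithms per power of $a$ in a cumulative cross section, so the degree is at most $2j-1$. This polynomial integrates to zero against $f$. The assumption of sec. 2.2 bounds the remainder, which gives (A).

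### A.2 Functions with vanishing moments

We first consider one variable. For an integer $l\ge1$, let $\theta_l$ be the translate of a fixed smooth step, equal to 0 for $t\le l$ and to 1 for $t\ge l+1$. Let $P_lf$ be supported in $[l,l+1]$ and have the same moments as $f$ through degree $2j-1$. It is obtained by translating eq. (3.8), with $\tau=1$ and $N=2j-1$. Define

$$
R_0f=f,\qquad R_lf=\theta_lf+P_l\big[(1-\theta_l)f\big],\qquad D_l=R_l-R_{l+1}.
$$

Every $R_l$ preserves these moments, so the moments of $D_lf$ vanish. Furthermore, $D_lf$ is supported in $[l,l+2]$, and its norm is at most a fixed power of $1+l$ times the norm of $f$ on $[0,l+2]$. If $f$ has compact support and vanishing moments, then $R_lf=P_lf=0$ for large $l$, so that $f=\sum_{l\ge0}D_lf$.

Applying this to every variable gives

$$
f=\sum_{l_1,\dots,l_m}D^{(1)}_{l_1}\cdots D^{(m)}_{l_m}f .
$$

We bound each term by (A), applied to the variable with the largest index $l=\max_il_i$. The sum is at most ${\rm const}\times M\sum_l(1+l)^{p'}e^{-\delta l}$, for a fixed $p'$. This proves (B).

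### A.3 The soft-collinear jet

Let $k$ be the pseudo-parton removed at step $m$, in the region (2.2), and write $t=t_m$, $y=y_m$. The harder pseudo-partons have squared transverse momenta of at least $d_{m-1}$, and hence rapidities below $L_{m-1}/2+{\rm const}$. The rapidities of the massive quarks are bounded. Thus $k$ is more forward than all of them by at least $t/10-{\rm const}$. Its energy fraction is of order $e^{y-L_m/2}\le e^{-t/10}$.

It is therefore both soft and collinear to the incoming leg. Its tree-level emission factor is $a\,J(k)$, with $J(k)=2\kappa_{m-1}\,dt\,dy$. This gives the first of eqs. (2.3).

At the next order there is at most one more unresolved parton, $q$. The soft-collinear and double-soft formulae [13] and the one-loop formulae [14] give, for the real and virtual terms,

$$
R_m\simeq J(k)\,R_{m-1}(q)+J_{\rm corr}(k,q)\,B_{m-1},\qquad V_m\simeq J(k)\,V_{m-1}+J^{(1)}(k)\,B_{m-1}. \tag{A.1}
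$$

Here $B_{m-1}$ is the Born term of the lower multiplicity. The collinear counterterms are $J(k)$ times those of the lower multiplicity. If $q$ is more forward than $k$, the charge seen by $k$ is that of the leg left after $q$ has been emitted, in agreement with our definition of $\kappa_{m-1}$.

The correlated two-gluon and quark-pair term $J_{\rm corr}$ decays exponentially with the rapidity separation of $k$ and $q$. Seen from such a pair, all other legs, massive or not, act as a single eikonal line. The process-dependent part of the one-loop spacelike splitting amplitude is absorptive, and cancels in the interference with the tree amplitude [15]. Hence $J_{\rm corr}$ and $J^{(1)}$ are those of a process with two hard legs of charge $\kappa_{m-1}$.

We first evaluate eq. (A.1) with a simplified assignment of $(t,y)$.

- In the terms proportional to $J(k)$, we take $(t,y)$ from $k$, and require the clustering scale of $q$ in the event without $k$ to be smaller than $k_T^2$. These terms add up to the vetoed NLO correction for $m-1$ jets, which is the first term in braces in eq. (2.3).

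- In the correlated terms, we take $(t,y)$ from the total soft momentum. At fixed total transverse momentum and rapidity, their sum is finite. Its effect is to replace $\alpha_s$ by $\alpha_s(k_T)\,[1+K\alpha_s/(2\pi)]$ in the emission factor (see ref. [16], and eqs. (13) and (20) of ref. [25]). Expanded in $a$, this is the term with $\gamma(L)$ in eq. (2.3).

The clustering algorithm departs from this assignment only when $k$ and $q$ are close in rapidity, so that both are soft and collinear. There the weight of the pair is invariant under a common rescaling and under a common longitudinal boost. It is thus uniform in $t$ and $y$ at fixed relative variables, namely the ratio of the transverse momenta and the separations in rapidity and azimuth.

The values assigned by the algorithm differ from the simplified ones by shifts $\Delta t$ and $\Delta y$ that depend only on these relative variables. The correction is therefore proportional to

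$$
\int dt\,dy\,\big[g(t+\Delta t,\,y+\Delta y)-g(t,y)\big]=0 .
$$

The shifts vanish when one parton becomes much softer than the other, or when the two become collinear. The correction is thus free of singularities, and can be evaluated in four dimensions, as we have done. No algorithm-dependent constant appears in eq. (2.3), and (C) follows.
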